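\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\T}{^{\top}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sV}{\mathsf{V}}

\title{Optimal Shrinkage for Single-Pass Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix $A$ is observed through $s$ products with $A$ and $t$ products with $A\T$, all chosen in advance. We ask by what factor the mean square error of a reconstruction must exceed, in the worst case, the squared error of the best rank-$k$ approximation. We show that the minimax factor, over all test vectors and all reconstructions of any rank, is asymptotically $st/((s-k)(t-k))$. The standard generalized Nystr\"om method guarantees about $st/((s-k)(t-s))$. The gap is closed by applying a univariate nonlinearity to singular values computed from the sketch, and we give explicit nonlinearities for both $k\ll s$ and $k\asymp s$. It follows that $(2+o(1))k/(1-(1+\varepsilon)^{-1/2})$ products are necessary and sufficient for a factor $1+\varepsilon$, for $\varepsilon\le1$ and $k/\varepsilon\to\infty$. For small $\varepsilon$ this is $4k/\varepsilon$, against $4k/\varepsilon^2$ for the generalized Nystr\"om guarantee. For $\varepsilon=1$ it is about $6.8k$, against $14.9k$.
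\end{abstract}

\section{Introduction}

Let $A$ be an $m$-by-$n$ matrix that we may look at only once. It may arrive as a stream of additive updates, or it may be an operator whose products with vectors must be ordered in a single batch. We fix test matrices $\Omega\in\R^{n\times s}$ and $\Psi\in\R^{m\times t}$ and record the \emph{sketch}
\begin{equation}\label{sketch}
Y=A\Omega,\qquad W=\Psi\T A .
\end{equation}
From it we would like to build a matrix $\hat A$ whose mean square error is close to $\tau_k^2=\norm{A-A_k}_F^2$, where $A_k$ is the best rank-$k$ approximation of $A$.

The usual reconstruction is the \emph{generalized Nystr\"om} approximation $\hat A=Y(\Psi\T Y)^+W$ \cite{WLRT,CW,TYUC,Nak}. For Gaussian test matrices, Tropp, Yurtsever, Udell and Cevher \cite[Theorem 4.3]{TYUC} proved that
\begin{equation}\label{gn}
\E\norm{A-\hat A}_F^2\le \frac{s-1}{s-k-1}\cdot\frac{t-1}{t-s-1}\cdot\tau_k^2 .
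\end{equation}
The first factor is the error bound of the two-pass randomized SVD \cite{HMT}. The second is the variance inflation of a regression on all $s$ columns of $Y$. It is paid in full even when only $k$ directions in the range of $Y$ are of any use.

A similar waste is familiar in matrix denoising, and there its remedy is known. Gavish and Donoho \cite{GD}, extending Shabalin and Nobel \cite{SN}, reduced the loss in a spiked model to small blocks. Each block depends on one observed singular value and on the angles by which noise has turned the singular vectors. Minimizing block by block gives an optimal scalar nonlinearity, whose loss per spike is bounded regardless of the spike's strength.

A sketch contains no noise, but the tail $A-A_k$ acts on it much as noise would. Among the questions raised in \cite{TYUC} are which reconstruction is best and how small an error can be reached. We take these in the minimax sense: \emph{what is the best guarantee that any method can extract from $s+t$ non-adaptive products, and does singular value shrinkage deliver it?}

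We show that the best guarantee is asymptotically
\begin{equation}\label{Mstar}
\M^*(k,s,t)=\frac{s}{s-k}\cdot\frac{t}{t-k}
\end{equation}
times $\tau_k^2$, and that shrinkage attains it. Thus each side of the sketch pays for $k$ directions only, although nobody tells us which directions these are.

\subsection*{Two optimal shrinkers}

\paragraph{Large sketches.} When $k\ll s$, we regress $W$ on the leading left singular vectors of $Y$. To the singular values of the coefficient matrix we then apply
\begin{equation}\label{eta}
\eta_\nu(y)=(y-\nu/y)_+ ,
\end{equation}
where $\nu$ is a noise level read off the regression residual. This is the Frobenius shrinker of \cite{GD} at aspect ratio zero. It also has the form of the positive-part Efron--Morris rule \cite{EM}.

\paragraph{Proportional sketches.} When $k\asymp s$, the spectrum of $Y$ need not separate into spikes and a bulk. Let $\lambda_1,\dots,\lambda_s$ be the squared singular values of $Y$. We give the singular vector with squared singular value $x$ the weight $1-g(x)$, where, up to a slight smoothing,
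\begin{equation}\label{gintro}
g(x)\ \propto\ \sum_{j=1}^s\frac{\min(x,\theta)-\min(\lambda_j,\theta)}{x-\lambda_j},\qquad g(0)=1 .
\end{equation}
The threshold $\theta$ is an explicit function of the $\lambda_j$. A ridge regression then fits $W$ with these weights.

\subsection{Optimal shrinkage vs.\ existing reconstructions}

For the sizes $s=2k+1$, $t=4k+2$ used in \cite{TYUC}, the bound \eqref{gn} is $4$. As $k\to\infty$, shrinkage achieves $8/3$ from the same sketch, and $9/4$ if the same number of products is split evenly. To reach a factor $2$, the bound \eqref{gn} needs about $(8+4\sqrt3)k$ products, while $(4+2\sqrt2)k$ are necessary and sufficient. To reach $1+\varepsilon$ for small $\varepsilon$, the counts are $4k/\varepsilon^2$ and $4k/\varepsilon$.

The closest earlier work is \cite{TYUC}, together with the recent sharp analysis of sketch-and-solve, the randomized SVD and the generalized Nystr\"om method by Epperly and Webber \cite{EW}. These bounds concern given reconstruction formulas, whereas we optimize over all of them. Other single-pass schemes appear in \cite{TYUC19,CY}. For an output of rank exactly $k$, the generalized Nystr\"om guarantee quoted in \cite{CKHMMP} uses $O(k/\varepsilon^3)$ products.

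If general linear sketches are allowed, $O((m+n)k/\varepsilon)+\mathrm{poly}(k/\varepsilon)$ words of storage suffice \cite{BWZ}, and the leading order cannot be improved \cite{CW}. Those results do not identify a constant. Adaptive methods need far fewer products \cite{BCW}, but they make several passes. Optimal shrinkage after a randomized SVD was studied by Romanov \cite{Rom} in a signal-plus-noise model. Here $A$ is an arbitrary fixed matrix.

\section{Preliminaries}

The singular values of $A$ are $\sigma_1\ge\sigma_2\ge\cdots$, and $V_j$ holds its first $j$ right singular vectors. We write $\norm{\cdot}$ for the operator norm and the Euclidean norm, and $M^+$ for the pseudoinverse. A \emph{Gaussian matrix} has independent $N(0,1)$ entries. The notation $\eta(M)$ means that the nonlinearity $\eta$ is applied to the singular values of $M$. The constants $c,C>0$ may change from line to line.

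We use the following standard facts.

\begin{lemma}\label{gauss} {\bf Gaussian estimates.}
Let $G$ be a $p$-by-$d$ Gaussian matrix, $\V g$ a standard Gaussian vector and $M$ a fixed matrix.
\begin{enumerate}
\item[(a)] Let $1\le L\le p$. With probability at least $1-2e^{-L/2}$, every unit vector $\V w\in\R^p$ satisfies $\big|\norm{\V w\T GM}-\norm{M}_F\big|\le3\sqrt p\,\norm M$.
\item[(b)] If $p\le(1-\delta)d$ and $d\ge d_0(\delta)$, then $\E\norm{G^+}^{16}\le C_\delta d^{-8}$. If $d\ge p+2$, then $\E\tr(GG\T)^{-1}=p/(d-p-1)$.
\item[(c)] $\Pr\{|\V g\T M\V g-\tr M|>x\}\le2\exp(-c\min(x^2/\norm M_F^2,\,x/\norm M))$.
\item[(d)] If $\Phi$ is a smooth bounded vector field with bounded derivative, then
\[
\E\big(\langle \Phi(\V g),\V g\rangle-\operatorname{div}\Phi(\V g)\big)^2\le\E\norm{\Phi(\V g)}^2+\E\norm{\nabla \Phi(\V g)}_F^2 .
\]
\end{enumerate}
\end{lemma}

Part (a) is Gordon's inequality combined with Gaussian concentration \cite{DS}. Part (b) follows from \cite[Section 10.1]{HMT}. Part (c) is the Hanson--Wright inequality \cite{RV}, and (d) is the second-order Stein inequality \cite{BZ}.

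\subsection{Minimax framework and problem statement}

\begin{defn} {\bf Single-pass method.}
For each $m,n$, a single-pass method with budget $(s,t)$ draws $(\Omega,\Psi)$ from some joint law that does not depend on $A$. It returns a measurable, possibly randomized, function $\hat A$ of $(\Omega,\Psi,Y,W)$.
\end{defn}

\begin{defn} {\bf Minimax ratio.}
For $k\ge1$, $\M(k,s,t)$ is the infimum of the numbers $M$ for which some single-pass method with budget $(s,t)$ satisfies $\E\norm{A-\hat A}_F^2\le M\tau_k^2$ for all $m,n$ and all $A\in\R^{m\times n}$.
\end{defn}

As in \eqref{gn}, the rank of $\hat A$ may exceed $k$. Transposition exchanges $s$ and $t$, so we assume $s\le t$ throughout.

In the upper bounds, $\Omega$ and $\Psi$ are independent Gaussian matrices. After padding $A$ with zeros we may assume $m,n\ge2t$. We may also assume $\operatorname{rank}A\ge s$. Otherwise $Y$ is rank deficient, which the method can detect, and almost surely it has the same range as $A$. In that case $Y(\Psi\T Y)^+W=A$.

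\subsection{Our contribution}

\begin{thm}\label{main} {\bf The minimax ratio.}
Fix $\delta>0$. As $s\to\infty$, uniformly over $t\ge s$ and $1\le k\le(1-\delta)s$,
\[
\M(k,s,t)-1=(1+o(1))\,\big(\M^*(k,s,t)-1\big).
\]
\end{thm}

Because $1$ is subtracted on both sides, the statement is sharp even when $k/s\to0$.

\begin{cor}\label{budget} {\bf The number of products.}
For $0<\varepsilon\le1$, let $q^*(k,\varepsilon)$ be the least $s+t$ with $\M(k,s,t)\le1+\varepsilon$. As $k/\varepsilon\to\infty$,
\[
q^*(k,\varepsilon)=(1+o(1))\,\frac{2k}{1-(1+\varepsilon)^{-1/2}} .
\]
\end{cor}

The proof has three parts.
\begin{enumerate}
\item A lower bound, valid at every finite size and for every choice of test matrices (Theorem \ref{lower}).
\item A matching upper bound for $k\ll s$, based on the shrinker \eqref{eta} (Theorem \ref{large}).
\item A matching upper bound for $k\asymp s$, based on the shrinker \eqref{gintro} (Theorem \ref{prop}). Its core is a deterministic inequality that holds for every possible spectrum of $Y$ (Lemma \ref{key}).
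\end{enumerate}

\section{The Spiked Picture}\label{spiked}

We begin by finding a denoising problem inside the sketch. Let $L\le s/36$, and let $U\in\R^{m\times L}$ hold the top $L$ left singular vectors of $Y$. Put
\[
X=U\T A,\qquad R=A-UX,\qquad \Gamma=\Psi\T U ,
\]
and let $x_1\ge\dots\ge x_L$ be the singular values of $X$. Then $W=\Gamma X+\Psi\T R$, and given $\Omega$ the matrices $\Gamma$ and $\Psi\T R$ are independent. Define
\[
\tilde X=\Gamma^+W,\qquad \nu=\frac{\norm R_F^2}{t},\qquad \hat\nu=\frac{\norm{W-\Gamma\tilde X}_F^2}{t(t-L)} .
\]
Thus $\tilde X$ is a noisy copy of $X$, and $\hat\nu$ estimates the noise energy $\nu$ per row. The next lemma is the block decomposition of \cite{GD} in this setting.

\begin{lemma}\label{denoise} {\bf Loss of the shrinker $\eta$.}
Let $\zeta=\sqrt{L/s}$ and $\omega=\sqrt\nu+\norm R$. Given $\Omega$, with probability at least $1-Ce^{-L/2}$,
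\[
\norm{X-\eta_{\hat\nu}(\tilde X)}_F^2\le\sum_{i=1}^L\frac{x_i^2\nu}{x_i^2+\nu}+CL\zeta\omega^2 .
\]
\end{lemma}

\begin{proof}
We may write $\tilde X-X=(\Gamma\T\Gamma)^{-1/2}GR$ and $\norm{W-\Gamma\tilde X}_F=\norm{G_1R}_F$. Here $G$ and $G_1$ are Gaussian matrices with $L$ and $t-L$ rows, independent of $\Gamma$. Let $X=\sum_{i\le L}x_i\V a_i\V b_i\T$ be an SVD, and let $\Pi$ project onto the span of the $\V b_i$. Note that $\norm{R\Pi}_F\le\sqrt L\norm R$.

By Lemma \ref{gauss}(a) and Gaussian concentration of $\norm{G_1R}_F$, the following hold with the stated probability:
\begin{itemize}
\item the singular values of $\Gamma$ are within $3\sqrt L$ of $\sqrt t$;
\item $\norm{GR\Pi}\le4\sqrt L\norm R$, and the singular values of $GR(I-\Pi)$ are within $4\sqrt L\norm R$ of $\norm R_F$;
\item $|\sqrt{\hat\nu}-\sqrt\nu|\le C\zeta\omega$.
\end{itemize}
Let $O$ be a polar factor of $(\tilde X-X)(I-\Pi)$, chosen with orthonormal rows and $O\Pi=0$. Then $X_0=X+\sqrt\nu\,O$ satisfies $\norm{\tilde X-X_0}\le C\zeta\omega$.

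The $2L$ vectors $\V b_i$ and $O\T\V a_i$ are orthonormal. In these coordinates $X$ and $X_0$ are block diagonal, with blocks $(x_i,0)$ and $(x_i,\sqrt\nu)$. The shrinker $\eta_\nu$ multiplies the $i$-th block of $X_0$ by $x_i^2/(x_i^2+\nu)$. Therefore
\[
\norm{X-\eta_\nu(X_0)}_F^2=\sum_i\frac{x_i^2\nu}{x_i^2+\nu}\le L\omega^2 .
\]

The function $\eta_\nu(y)$ is $2$-Lipschitz both in $y$ and in $\sqrt\nu$, and it vanishes at $y=0$. Such a function of the singular values is $2$-Lipschitz in Frobenius norm. To see this, apply its odd extension $f$ to the symmetric dilations, and use
\[
\norm{f(M)-f(M_1)}_F^2=\sum_{i,j}(f(a_i)-f(b_j))^2\langle\V u_i,\V v_j\rangle^2 ,
\]
where $(a_i,\V u_i)$ and $(b_j,\V v_j)$ are the eigenpairs of the symmetric matrices $M$ and $M_1$. Hence $\norm{\eta_{\hat\nu}(\tilde X)-\eta_\nu(X_0)}_F\le C\sqrt L\zeta\omega$. The triangle inequality finishes the proof.
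\end{proof}

To leading order, a strong component costs $\nu$, a weak one costs less, and an empty one costs nothing. Without shrinkage, each of the $L$ components would cost $\nu$.

\section{Optimal Shrinker for Large Sketches}

\subsection{Lower bound on the minimax ratio}

The hard instances are spiked matrices with very strong spikes.

\begin{thm}\label{lower} {\bf Lower bound.}
For all $s,t\ge k+2$,
\[
\M(k,s,t)\ge\Big(1+\frac k{s-k-1}\Big)\Big(1+\frac k{t-k-1}\Big)>\M^*(k,s,t).
\]
\end{thm}

\begin{proof}
Take $m=n$ and draw
\[
A=U(\vartheta I+\Xi)V\T+G .
\]
Here $U,V\in\R^{n\times k}$ and $G\in\R^{n\times n}$ are Gaussian matrices, $\Xi\in\R^{k\times k}$ has independent $N(0,\ell^2)$ entries, and all four are independent. Then $\E\tau_k^2\le\E\norm G_F^2=n^2$. The law of $A$ is invariant under rotations on either side. After conditioning on $(\Omega,\Psi)$, we may therefore assume that the method sees the first $t$ rows and the first $s$ columns of $A$.

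Split $A$, $G$, $U$ and $V$ accordingly, so that $U_1$ has $t$ rows and $V_1$ has $s$ rows. Let $D=I+\Xi/\vartheta$, and also reveal $P=U_1D$ and $Q=V_1D\T$ to the method. The observed blocks are
\[
A_{11}=\vartheta PD^{-1}Q\T+G_{11},\qquad A_{12}=\vartheta PV_2\T+G_{12},\qquad A_{21}=\vartheta U_2Q\T+G_{21}.
\]
An unobserved entry equals $\V u\T(\vartheta I+\Xi)\V v+G_{ij}$, where $\V u\T$ is a row of $U_2$ and $\V v\T$ is a row of $V_2$. Given everything revealed, $\V u$, $\V v$, $\Xi$ and $G_{ij}$ are independent. The conditional covariances of $\V u$ and $\V v$ are
\[
C_Q=(I+\vartheta^2Q\T Q)^{-1},\qquad C_P=(I+\vartheta^2P\T P)^{-1}.
\]
Given $(P,Q,A_{11},\Xi)$, their posterior means are independent and centered, with covariances $I-C_Q$ and $I-C_P$.

Put $\bar\Xi=\E[\Xi\mid P,Q,A_{11}]$, and expand the entry around the three posterior means. The resulting terms are uncorrelated. Keeping only those that are linear in the fluctuations, we find that the expected posterior variance of the entry is at least
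\begin{multline}\label{var}
1+\E\norm{C_Q^{1/2}(\vartheta I+\bar\Xi)(I-C_P)^{1/2}}_F^2+\E\norm{(I-C_Q)^{1/2}(\vartheta I+\bar\Xi)C_P^{1/2}}_F^2\\
+\E\norm{(I-C_Q)^{1/2}(\Xi-\bar\Xi)(I-C_P)^{1/2}}_F^2 .
\end{multline}
This quantity does not depend on $n$, and there are $(n-s)(n-t)$ unobserved entries. Letting $n\to\infty$ shows that $\M(k,s,t)$ is at least \eqref{var}.

Now let $\vartheta\to\infty$. The fourth moment of $\bar\Xi$ stays bounded, while $\vartheta^2C_Q\to(V_1\T V_1)^{-1}$ and $\vartheta^2C_P\to(U_1\T U_1)^{-1}$. By Fatou's lemma and Lemma \ref{gauss}(b), the second and third terms of \eqref{var} have lower limits at least $k/(s-k-1)$ and $k/(t-k-1)$. The last term is $\E\norm{\Xi-\bar\Xi}_F^2+o(1)$.

Since $A_{11}-\vartheta PQ\T=-P\Xi D^{-1}Q\T+G_{11}$, Scheff\'e's lemma gives
\[
(P,\ Q,\ \Xi,\ A_{11}-\vartheta PQ\T)\longrightarrow(U_1,\ V_1,\ \Xi,\ -U_1\Xi V_1\T+G_{11})
\]
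in total variation. Projecting $\bar\Xi$ onto a large ball increases its $L^2$ error by at most the $L^2$ distance from $\Xi$ to that ball. The projected estimator is bounded, so its risks in the two models differ by $o(1)$. Hence $\liminf\E\norm{\Xi-\bar\Xi}_F^2$ is at least the Bayes risk in the limiting model.

That model is linear and Gaussian. Its Bayes risk is $\E\sum_{i,j}(\ell^{-2}+a_ib_j)^{-1}$, where $a_i$ and $b_j$ are the eigenvalues of $U_1\T U_1$ and $V_1\T V_1$. As $\ell\to\infty$, this increases to $k^2/((s-k-1)(t-k-1))$. Adding the four terms proves the theorem.
\end{proof}

\subsection{Optimal shrinker matching the lower bound}

\begin{thm}\label{large} {\bf Large sketches.}
There are absolute constants $C_0$ and $C$ such that the following holds for $t\ge s\ge C_0k$. With $L=\lceil k^{3/4}s^{1/4}\rceil$, the estimator $\hat A=U\eta_{\hat\nu}(\tilde X)$ of Section \ref{spiked} satisfies, for every $A$,
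\[
\E\norm{A-\hat A}_F^2\le\Big(1+\frac ks+\frac kt+C\Big(\frac ks\Big)^{45/44}\Big)\tau_k^2 .
\]
\end{thm}

By scaling we may take $\tau_k=1$. The number $z=\sqrt s\,\sigma_{L+1}$ measures how far the tail is from being flat. If $z$ is small, $U$ captures the leading directions with the sharp constant. If $z$ is not small, $U$ captures enough of the tail to pay for what it misses. The next lemma makes both statements precise.

\begin{lemma}\label{range} {\bf The truncated range.}
With probability at least $1-Ce^{-L/2}$,
\[
\sqrt s\,\norm R\le1+C(\zeta+z)\qquad\text{and}\qquad s\,x_L^2\ge c\min(z^2,z^6).
\]
\end{lemma}

\begin{proof}
We work on the event where the three applications of Lemma \ref{gauss}(a) below all hold. First, $B=V_L\T\Omega$ has smallest singular value at least $\sqrt s-3\sqrt L\ge\sqrt s/2$.

Write $Y=Y_1+Y_2$ with $Y_1=A_L\Omega$. The two summands have orthogonal ranges. Let $a$ and $b$ be the maximum and minimum of $\norm{Y_2\V w}$ over unit vectors $\V w$. Then $a\le1+3z$ and $a-b\le6z$.

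Let $\Pi$ project onto the top $L$ right singular vectors of $Y$. Since $\sigma_{L+1}(Y)\le a$, we have $\norm{Y_1(I-\Pi)}^2\le a^2-b^2$. Since $(I-UU\T)Y\Pi=0$, we have $\norm{(I-UU\T)Y_1\Pi}\le a$. Therefore
\begin{equation}\label{resid}
\norm{(I-UU\T)Y_1}^2\le2a^2-b^2\le(1+9z)^2 .
\end{equation}
As $A_L=Y_1B^+V_L\T$, this gives $\norm R\le(1+9z)\norm{B^+}+\sigma_{L+1}$, which proves the first claim.

For the second claim, put $h=\sigma_{L+1}\min(1,z)/200$. Write $A=A^\uparrow+A^\downarrow$, separating the singular values larger than $h$ from the rest. Then $\norm{A^\downarrow}_F\le1$. Now let $a$ and $b$ be the maximum and minimum of $\norm{A^\downarrow\Omega\V w}$ over unit vectors. We have $a\le1+3\sqrt s\,h$ and $a-b\le6\sqrt s\,h$, so $a^2-b^2\le z^2/8$. Also $\sigma_L(A^\uparrow\Omega)\ge\sigma_L(Y_1)\ge z/2$. Hence
\[
\sigma_L(Y)^2\ge z^2/4+b^2\ge a^2+z^2/8 .
\]
Every unit vector in the range of $U$ has the form $\V v=Y\V w$ with $\norm{\V w}\le1/\sigma_L(Y)$. Its component in the range of $A^\uparrow$ therefore has squared norm
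\[
1-\norm{A^\downarrow\Omega\V w}^2\ge\frac{z^2/8}{a^2+z^2/8}\ge c\min(1,z^2).
\]
Thus $\norm{A\T\V v}^2\ge ch^2\min(1,z^2)$, as required.
\end{proof}

\paragraph{Proof of Theorem \ref{large}.}
Put $\kappa=(s/k)^{1/4}$, so that $L\zeta\le Ck\kappa^{-1/2}$. We have
\[
\sum_{i\le k}x_i^2\ge\norm{XV_k}_F^2=\norm{A_k}_F^2-\norm{RV_k}_F^2\ge\norm{A_k}_F^2-k\norm R^2 .
\]
In particular $t\nu=\norm A_F^2-\norm X_F^2\le1+k\norm R^2$. On the events of Lemmas \ref{denoise} and \ref{range},
\begin{align*}
\norm{A-\hat A}_F^2&\le\norm A_F^2-\sum_{i\le L}\frac{x_i^4}{x_i^2+\nu}+CL\zeta\omega^2\\
&\le1+k\norm R^2+k\nu-(L-k)\frac{x_L^4}{x_L^2+\nu}+CL\zeta\omega^2 ,
\end{align*}
where we used $x^4/(x^2+\nu)\ge x^2-\nu$ for the first $k$ terms.

Lemma \ref{range} gives $s\nu\le s\omega^2\le C(1+z^2)$, and then $s\,x_L^4/(x_L^2+\nu)\ge c\min(z^2,z^{12})$. Hence
\[
\norm{A-\hat A}_F^2\le1+\frac kt+\frac ks\Big[1+C\kappa^{-1/2}+C(z+z^2)-c\kappa\min(z^2,z^{12})\Big].
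\]
Take $C_0$ large. If $z\ge1$, the last two terms in the bracket have a negative sum. If $z\le1$, their sum is at most $C\kappa^{-1/11}=C(k/s)^{1/44}$.

It remains to handle the exceptional event. Since $|y-\eta_\nu(y)|\le\sqrt\nu$, we always have
\[
\norm{A-\hat A}_F\le\norm R_F+\norm{\tilde X-X}_F+\sqrt{L\hat\nu}.
\]
By Lemma \ref{gauss}(b), this yields $\E\norm{A-\hat A}_F^4\le C\,\E\norm R_F^4$. The first inequality in \eqref{resid} is deterministic, and it gives $\norm R_F\le1+\sqrt{2L}\,\norm{Y_2}_F\norm{B^+}$. So $\E\norm R_F^4\le CL^2$. By Cauchy--Schwarz, the exceptional event contributes at most $CLe^{-L/4}$. This is at most $Cs^{-2}$, because $L\ge s^{1/4}$. \qed

\section{A Framework for Proportional Sketches}

When $k\asymp s$ we cannot afford a regression on many more than $k$ directions. We therefore shrink before regressing.

Let $0<\lambda_1\le\dots\le\lambda_s$ be the eigenvalues of $Y\T Y$, and let $\mu$ be their empirical distribution. Put $S=YY\T$ and $\beta=s/t$. For a function $\phi$, write $\phi[x,y]=(\phi(x)-\phi(y))/(x-y)$, with $\phi[x,x]=\phi'(x)$.

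\begin{defn} {\bf Shrinker generated by a concave function.}
Let $\phi$ be concave and nondecreasing on $[0,\infty)$, with $\phi(0)=0$ and $\phi'(0)=1$. Assume that it is differentiable at each $\lambda_j$. Define
\begin{gather*}
Z=\int\phi[0,y]\,d\mu(y),\qquad g(x)=\frac1Z\int\phi[x,y]\,d\mu(y),\\
\sB(\phi)=\frac1{Z^2}\int\frac{\phi(y)^2}{y}\,d\mu(y),\qquad \sV(\phi)=\int(1-g)^2\,d\mu .
\end{gather*}
\end{defn}

By concavity, $0\le g\le g(0)=1$. We now choose $\phi$. Fix $0<\delta\le1/2$, and for $0\le p\le1$ let
\[
H(p)=\int_0^p\lambda_{\lceil vs\rceil}\,dv,\qquad w(p)=p^2(1-\beta+\beta p).
\]
Define
\begin{equation}\label{tune}
\Lambda=\min_{p\in\{1/s,\,2/s,\,\dots,\,1\}}\frac{H(p)+\delta H(\delta)}{w(p)},\qquad \theta=\Lambda\,w'(u),
\end{equation}
where $u$ is the smallest minimizer. Let $\phi_\theta(y)=\min(y,\theta)$, and let $\phi$ be the average of $\phi_{\theta_1}$ over $\theta_1\in[\theta,(1+\gamma)\theta]$, where $\gamma=\delta^3/8$. With $g$ generated by this $\phi$, the estimator is
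\begin{equation}\label{est}
F=I-g(S),\qquad K=F(I-F)^{-1},\qquad \hat A=K\Psi\big(\Psi\T K\Psi+(t-\tr F)I\big)^{-1}W .
\end{equation}
Lemma \ref{key} will show that \eqref{est} is well defined. The matrix $F$ has rank at most $s$, so $\hat A$ can be computed in factored form in $O((m+n)t^2)$ operations.

\begin{thm}\label{prop} {\bf Proportional sketches.}
There is $s_0(\delta)$ such that for all $t\ge s\ge s_0(\delta)$, all $A$ and all $1\le k\le(1-\delta)s$, the estimator \eqref{est} satisfies
\[
\E\norm{A-\hat A}_F^2\le(1+3\delta)\,\M^*(k,s,t)\,\tau_k^2 .
\]
\end{thm}

\subsection{Discussion}

The estimator does not use $k$, so it meets the bound for all these ranks at once. In the spiked limit, where $\mu$ is a point mass at $1$ and $\theta>1$, the weight generated by $\phi_\theta$ is zero for $x\le\theta$ and is $1-(\theta-1)/(x-1)$ for $x>\theta$. Like the shrinkers of \cite{GD}, it removes the bulk and leaves strong spikes almost untouched.

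The proof rests on three observations.
\begin{itemize}
\item The loss of the ridge regression in \eqref{est} is asymptotically at most $\norm{g(S)A}_F^2/(1-\beta\sV(\phi))$. This is a form of the known risk formula for ridge regression \cite{DW,HMRT}.
\item The unobservable bias $\norm{g(S)A}_F^2$ is asymptotically equal to the observable quantity $\sB(\phi)$. This is a form of the Ledoit--P\'ech\'e relation \cite{LP}, and it takes the place of the cosine formulas used in \cite{GD}. The passage from $\phi$ to $g$ is modeled on Stein's identity for Wishart eigenvalues \cite{Stein}.
\item For every $\mu$, the choice \eqref{tune} makes $\sB/(1-\beta\sV)$ essentially no larger than $\Lambda$. In expectation, $\Lambda$ is essentially at most $\M^*\tau_k^2$.
\end{itemize}
The third observation is the main new step, and we start with it. We also prove the first two, because we need them uniformly over all matrices $A$.

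\subsection{An inequality for arbitrary spectra}

\begin{lemma}\label{key} {\bf The clipped shrinker.}
For every spectrum $\mu$, we have $u\ge\delta^2/2$, and $\mu$ gives mass $u$ to $(0,\theta)$. Moreover $g>0$, and
\[
\sV(\phi)\le1-\frac{\delta^2}4,\qquad \frac{\sB(\phi)}{1-\beta\sV(\phi)}\le(1+\delta)\Lambda .
\]
\end{lemma}

\begin{proof}
The function $H+\delta H(\delta)-\Lambda w$ is nonnegative at multiples of $1/s$ and strictly concave between them. It is therefore nonnegative on $[0,1]$:
\begin{equation}\label{touch}
H(p)+\delta H(\delta)\ge\Lambda w(p),\qquad\text{with equality at }p=u .
\end{equation}
Its one-sided derivatives at $u$ show that $\lambda_{us}<\theta$, and that $\theta<\lambda_{us+1}$ if $u<1$. Taking $p=\delta$ and $p=u$ in \eqref{touch} gives
\[
u^2\ge w(u)\ge\frac{\delta H(\delta)}{\Lambda}\ge\frac{\delta}{1+\delta}\,w(\delta)\ge\frac{\delta^4}2 .
\]

We first analyze $\phi_\theta$, with shrinker $g_\theta$ and normalization $Z_\theta$. Put
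\[
h=\int_{y>\theta}\frac\theta y\,d\mu(y),\qquad\text{so that}\quad Z_\theta=u+h,\qquad\text{and let}\quad a=\frac u{u+h}.
\]
Let $\xi\in(0,1)$ be distributed as $x/\theta$, where $x$ is drawn from $\mu$ conditioned on $x<\theta$. The ratio $w'(v)/v$ is nondecreasing. So for $p\le u$, \eqref{touch} yields
\[
H(u)-H(p)\le\Lambda\big(w(u)-w(p)\big)\le\int_p^u\frac{\theta v}{u}\,dv .
\]
This says that every upper integral of the quantile function of $\xi$ is at most that of the uniform law on $[0,1]$. By weak majorization, $\E f(\xi)\le\int_0^1f$ for every increasing convex $f$.

\emph{Eigenvalues above $\theta$.} Let $y>\theta$ and $\varrho=\theta/y$. Then
\[
g_\theta(y)=a\Big(1-\E\frac{1-\varrho}{1-\varrho\xi}\Big),\qquad
\E\frac{1-\varrho}{1-\varrho\xi}\le\frac{1-\varrho}{\varrho}\log\frac1{1-\varrho}\le\sqrt{1-\varrho}.
\]
The last step is the inequality between the geometric and logarithmic means of $1$ and $1-\varrho$. Set $b=1-\sqrt{1-\varrho}$, so that $ab\le g_\theta(y)\le1$. It follows that
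\[
1-(1-g_\theta(y))^2\ge2ab-a^2b^2\ge a(2b-b^2)=a\varrho .
\]
These eigenvalues therefore contribute at most $1-u-ah$ to $\sV(\phi_\theta)$.

\emph{Eigenvalues below $\theta$.} For $x<\theta$ we have $g_\theta(x)\ge u/Z_\theta=a$. These eigenvalues contribute at most $u(1-a)^2=ah(1-a)$. Altogether,
\begin{equation}\label{Vbound}
\sV(\phi_\theta)\le1-u-a^2h .
\end{equation}

\emph{The bias.} Write $e=1-\beta+\beta u$. Then $H(u)\le\Lambda u^2e$ and $\theta=\Lambda(2ue+\beta u^2)$. Hence
\[
\sB(\phi_\theta)=\frac{H(u)+\theta h}{(u+h)^2}\le\Lambda\,\frac{e(u^2+2uh)+\beta u^2h}{(u+h)^2}\le\Lambda(e+\beta a^2h)\le\Lambda\big(1-\beta\sV(\phi_\theta)\big),
\]
where the last step is \eqref{Vbound}.

\emph{Smoothing.} The difference $\phi-\phi_\theta$ is nondecreasing, and $\phi_\theta\le\phi\le(1+\gamma)\phi_\theta$. So $Z_\theta\le Z\le(1+\gamma)Z_\theta$, and $g\ge g_\theta/(1+\gamma)$ on the spectrum. Consequently
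\[
\sB(\phi)\le(1+\gamma)^2\sB(\phi_\theta),\qquad \sV(\phi)\le\sV(\phi_\theta)+2\gamma .
\]
Now $2\gamma\le\delta u/2$ and $1-\beta\sV(\phi_\theta)\ge u$. Both claimed inequalities follow, because $(1+\gamma)^2/(1-\delta/2)\le1+\delta$. Finally, $g>0$ because $\phi[x,\lambda_1]>0$ for every $x$.
\end{proof}

\subsection{A formula for the bias}

For $z>0$, define
\[
q(z)=\tr A\T(S+zI)^{-1}A,\qquad r(z)=\int\frac z{y+z}\,d\mu(y).
\]

\begin{lemma}\label{lp} {\bf The sketch determines its own residual.}
Let $\mathcal E=\sup_{z>0}\big|r(z)-1/(1+q(z))\big|$. Then $\E\,\mathcal E^2\le Cs^{-2/3}$ for every $A$.
\end{lemma}

\begin{proof}
Fix $z$. Put $T=A\T(S+zI)^{-1}A$, $J=\Omega\T T\Omega$ and $\Phi_0=T\Omega$. Then $0\preceq J\preceq I$ and $\tr J=s(1-r)$. Also $T\Omega\Omega\T T\preceq T$, so $\norm{\Phi_0}_F^2\le q$. The derivatives in a direction $\dot\Omega$ are
\[
\dot\Phi_0=T\dot\Omega(I-J)-\Phi_0\dot\Omega\T\Phi_0,\qquad \dot q=-2\langle T\Phi_0,\dot\Omega\rangle .
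\]
Hence $\operatorname{div}\Phi_0=sqr-\norm{\Phi_0}_F^2$, $\norm{\nabla\Phi_0}_F\le q(\sqrt s+1)$ and $\norm{\nabla q}_F\le2q^{3/2}$.

The field $\Phi=\Phi_0/(1+q)$ thus satisfies $\norm\Phi_F\le1$, $\norm{\nabla\Phi}_F\le\sqrt s+3$, and
\[
\Big|\langle\Phi,\Omega\rangle-\operatorname{div}\Phi-s\Big(\frac1{1+q}-r\Big)\Big|\le3 .
\]
Lemma \ref{gauss}(d) gives $\E(r-1/(1+q))^2\le C/s$. Replacing one column of $\Omega$ changes $sr$ by at most $1$, by eigenvalue interlacing. The Efron--Stein inequality then gives $\operatorname{Var}r\le C/s$.

Both $r$ and $1/(1+q)$ are nondecreasing in $z$ with values in $[0,1]$, and $\E r$ increases continuously from $0$ to $1$. Choose $z_i$ with $\E r(z_i)=i/\ell$ for $0<i<\ell$. By monotonicity, $\mathcal E$ is at most $1/\ell$ plus twice the largest deviation of either function from $\E r$ at these points. So $\E\,\mathcal E^2\le C(\ell^{-2}+\ell/s)$. Take $\ell=\lceil s^{1/3}\rceil$.
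\end{proof}

\begin{lemma}\label{bias} {\bf Asymptotic bias.}
For fixed $\delta$, as $s\to\infty$,
\[
\E\,\big|\norm{g(S)A}_F^2-\sB(\phi)\big|=o(1)\,\tau_k^2 ,
\]
uniformly in $A$, $t\ge s$ and $1\le k\le(1-\delta)s$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$. Let
\[
D=\operatorname{diag}(\lambda_j),\qquad \V d=\big(\sqrt{\lambda_j/s}\big)_{j\le s},\qquad \V e=D^{-1}\V d,\qquad D_0=D-\V d\V d\T .
\]
Since $\langle\V d,\V e\rangle=1$, we have $D_0\succeq0$ and $D_0\V e=0$. Define two positive measures on $[0,\infty)$ by
\[
\int f\,d\rho=\tr A\T f(S)A,\qquad \int f\,d\rho_0=\V d\T f(D_0)\V d .
\]

\emph{An exact identity for $\rho_0$.} Let $D_0\V w=x\V w$. Then $(D-xI)\V w=\langle\V d,\V w\rangle\V d$. Also $\phi(x)\langle\V w,\V e\rangle=0$, since either $x=0$ or $\V w\perp\V e$. Therefore
\[
\langle\V w,\phi(D)\V e\rangle=\big\langle(D-xI)\V w,\ \phi[x,D]\V e\big\rangle=\langle\V d,\V w\rangle\,Zg(x).
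\]
Summing the squares over an orthonormal eigenbasis of $D_0$ gives $\int g^2d\rho_0=\sB(\phi)$. It remains to compare $\int g^2d\rho$ with $\int g^2d\rho_0$.

\emph{Comparison of the measures.} We have $\int(x+z)^{-1}d\rho=q(z)$. By the Sherman--Morrison formula, $\int(x+z)^{-1}d\rho_0=1/r(z)-1$. For $z\ge\theta$, Lemma \ref{key} gives $r(z)\ge u/2\ge c$. So for such $z$ these two integrals differ by at most $C(1+q(\theta))\mathcal E$.

Since $Z\ge u\ge c$, the function $x\mapsto g(\theta x)$ is $C$-Lipschitz. By concavity of $\phi$, it is bounded by $C/(1+x)$. Hence $(1+x)g(\theta x)^2$ lies in a precompact subset of $C[0,\infty]$ that depends only on $\delta$.

The functions $(1+x)/(x+z)$ with $z\ge1$ span a dense subspace of $C[0,\infty]$, because a finite signed measure is determined by its Stieltjes transform. So for each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$ and $\delta$, with the following property. Every such $g$ admits a finite expansion
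\[
\Big|g(x)^2-\sum_i\frac{c_i\theta}{x+z_i\theta}\Big|\le\frac{\epsilon\theta}{x+\theta}\quad\text{for all }x\ge0,\qquad z_i\ge1,\qquad\sum_i|c_i|\le C_\epsilon .
\]
Integrating against $\rho$ and $\rho_0$, we obtain
\begin{equation}\label{cmp}
\big|\norm{g(S)A}_F^2-\sB(\phi)\big|\le C\,\theta(1+q(\theta))\,(\epsilon+C_\epsilon\mathcal E).
\end{equation}

\emph{Moments.} Put $E=A-A_k$ and $B=V_k\T\Omega$. By \eqref{touch} and the Eckart--Young theorem,
\[
\theta\le3\Lambda\le CH(\delta)\le CH(1-k/s)\le C\norm{E\Omega}_F^2/s .
\]
Next, $\theta q(\theta)$ is the minimum of $\norm{A-YM}_F^2+\theta\norm M_F^2$ over all $M$. The choice $M=B^+V_k\T$ gives
\[
\theta q(\theta)\le\tau_k^2+\big(\norm{E\Omega}_F^2+k\theta\big)\norm{B^+}^2 .
\]
By Lemma \ref{gauss}(b), the second moment of $\theta(1+q(\theta))$ is at most $C\tau_k^4$. Apply Cauchy--Schwarz and Lemma \ref{lp} to \eqref{cmp}. Then let $s\to\infty$, and finally $\epsilon\to0$.
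\end{proof}

\subsection{A formula for the loss of the regression}

\begin{lemma}\label{ridge} {\bf Variance inflation.}
Fix $\delta_0>0$. Let $F$ be a fixed symmetric matrix with $0\preceq F\prec I$, $\operatorname{rank}F\le t$ and $\tr F\le(1-\delta_0)t$. Define $K$ and $\hat A$ from $F$ as in \eqref{est}. As $t\to\infty$, uniformly in $A$ and $F$,
\[
\E\norm{A-\hat A}_F^2\le(1+o(1))\,\frac{\norm{(I-F)A}_F^2}{1-\tr F^2/t}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta_0$. Work in an eigenbasis of $F$, with eigenvalues $f_i$, and put $K_i=f_i/(1-f_i)$. Let $\V p_i\in\R^t$ be the rows of $\Psi$, and define
\[
d=t-\tr F,\qquad N=dI+\sum_iK_i\V p_i\V p_i\T,\qquad N_j=N-K_j\V p_j\V p_j\T,
\]
\[
\alpha_j=\V p_j\T N_j^{-1}\V p_j,\qquad \tilde\alpha_j=\V p_j\T N_j^{-2}\V p_j .
\]
Then $A-\hat A=\Delta A$, where $\Delta=I-K\Psi N^{-1}\Psi\T$. Changing the sign of one $\V p_j$ conjugates $\Delta$ by a diagonal sign matrix. So $\E\Delta\T\Delta$ is diagonal, and it suffices to bound the columns $\Delta_j$ of $\Delta$. The Sherman--Morrison formula gives
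\begin{equation}\label{col}
\norm{\Delta_j}^2=\frac{1+\V p_j\T B_j\V p_j}{(1+K_j\alpha_j)^2}\le(1-f_j)^2\max(1,\alpha_j^{-2})\,(1+\V p_j\T B_j\V p_j),
\end{equation}
where $B_j=N_j^{-1}\big(\sum_{i\ne j}K_i^2\V p_i\V p_i\T\big)N_j^{-1}$ is independent of $\V p_j$.

\emph{Limits.} We have $N_i\succeq\delta_0tI$. Use Lemma \ref{gauss}(c), interlacing, and a union bound over $i=j$ and the at most $t$ indices with $K_i>0$. With probability $1-o(1)$, all these indices satisfy
\[
\alpha_i=\tr N^{-1}+O(t^{-1/3}),\qquad \tilde\alpha_i=\tr N^{-2}+O(t^{-4/3}).
\]
Expanding $\tr(N^{-1}N)$ gives
\[
d\tr N^{-1}+\sum_i\frac{K_i\alpha_i}{1+K_i\alpha_i}=t=d+\sum_i\frac{K_i}{1+K_i}.
\]
The left side is increasing in $\tr N^{-1}$ and in each $\alpha_i$. This forces $\tr N^{-1}$, and hence all these $\alpha_i$, to equal $1+O(t^{-1/3})$. Expanding $\tr(N^{-2}N)$ then gives
\[
\tr N^{-1}=d\tr N^{-2}+\sum_i\frac{K_i\tilde\alpha_i}{(1+K_i\alpha_i)^2}=(t-\tr F^2)\tr N^{-2}+O(t^{-1/3}).
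\]
Consequently
\begin{equation}\label{trB}
\sum_i\frac{K_i^2\tilde\alpha_i}{(1+K_i\alpha_i)^2}=\frac{\tr F^2}{t-\tr F^2}+O(t^{-1/3}).
\end{equation}
If $K_j$ is replaced by $0$ with $d$ unchanged, the left side of \eqref{trB} becomes $\tr B_j$. This replacement changes $\tr F$ and $\tr F^2$ by at most $1$, which does not affect the argument. So $\tr B_j$ also equals the right side of \eqref{trB}, with probability $1-o(1)$.

\emph{Moments.} At most $(1-\delta_0/2)t$ indices have $f_i>1-\delta_0/2$. Let $\Pi$ project onto the orthogonal complement of the corresponding vectors $\V p_i$, $i\ne j$. It is independent of $\V p_j$ and has rank at least $\delta_0t/2$. Let $\Psi_F$ consist of the rows of $\Psi$ with $f_i>0$. By Cauchy--Schwarz,
\[
\alpha_j\ge\frac{\norm{\Pi\V p_j}^4}{\V p_j\T\Pi N_j\Pi\V p_j}\ge\frac{\norm{\Pi\V p_j}^2}{t+2\norm{\Psi_F}^2/\delta_0}.
\]
Hence $\E\alpha_j^{-16}\le C$ for large $t$. Since $\tilde\alpha_i\le\alpha_i/d$, the left side of \eqref{trB} is at most $\sum_{i:K_i>0}1/(d\alpha_i)$. It therefore has a bounded fourth moment. The same is true of $\tr B_j$, and so of $\V p_j\T B_j\V p_j$.

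These bounds allow us to take expectations in \eqref{col}. We obtain
\[
\E\norm{\Delta_j}^2\le(1-f_j)^2\big(1+\E\tr B_j+o(1)\big)=(1+o(1))\frac{(1-f_j)^2}{1-\tr F^2/t},
\]
uniformly in $j$.
\end{proof}

\paragraph{Proof of Theorem \ref{prop}.}
Condition on $\Omega$. We have $\tr F^2=s\sV(\phi)$. By Lemma \ref{key}, $\tr F\le s\sqrt{\sV(\phi)}\le(1-\delta^2/8)t$, so Lemma \ref{ridge} applies. Combining it with Lemmas \ref{bias} and \ref{key} gives
\[
\E\norm{A-\hat A}_F^2\le(1+o(1))\,\E\frac{\norm{g(S)A}_F^2}{1-\beta\sV(\phi)}\le(1+o(1))(1+\delta)\,\E\Lambda+o(1)\tau_k^2 .
\]
Put $p=1-k/s\ge\delta$. By \eqref{touch}, $\Lambda\le(1+\delta)H(p)/w(p)$.

Let $\Pi$ project onto the row space of $V_k\T\Omega$. It has rank $k$ and is independent of $(A-A_k)\Omega$. By the Eckart--Young theorem,
\[
sH(p)\le\norm{Y(I-\Pi)}_F^2=\norm{(A-A_k)\Omega(I-\Pi)}_F^2 ,
\]
so $\E H(p)\le p\,\tau_k^2$. Since $p/w(p)=\M^*(k,s,t)$, we conclude that $\E\Lambda\le(1+\delta)\M^*\tau_k^2$. Finally, $(1+\delta)^2<1+3\delta$. \qed

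\section{The Minimax Ratio and the Number of Products}

\paragraph{Proof of Theorem \ref{main}.}
Theorem \ref{lower} gives $\M\ge\M^*$ for large $s$. For the converse, fix $\epsilon>0$ and note that $\M^*-1\ge k/s+k/t$. By Theorem \ref{large}, there is $c_0\in(0,1)$ such that $\M-1\le(1+\epsilon)(\M^*-1)$ whenever $k\le c_0s$.

If $k>c_0s$, then $\M^*\le2(\M^*-1)/c_0$. Theorem \ref{prop}, applied with parameter $\min(\delta,\epsilon c_0/6,1/2)$, gives the same inequality for all large $s$. \qed

\paragraph{Proof of Corollary \ref{budget}.}
Put $\kappa=1-(1+\varepsilon)^{-1/2}$, and suppose that $\M(k,s,t)\le1+\varepsilon\le2$. We must have $s\ge k+2$. Otherwise Theorem \ref{lower} and the monotonicity of $\M$ in $(s,t)$ would give $\M>k+1\ge2$. Theorem \ref{lower} now yields
\[
1-\kappa\le\sqrt{(1-k/s)(1-k/t)}\le1-\frac{2k}{s+t},
\]
so $s+t\ge2k/\kappa$.

Conversely, fix $\epsilon>0$ and take $s=t=\lceil(1+\epsilon)k/\kappa\rceil$. The function $x\mapsto(1-x)^{-2}-1$ is convex and vanishes at $0$, so $\M^*-1\le\varepsilon/(1+\epsilon)$. By Theorem \ref{main}, $\M\le1+\varepsilon$ once $k/\varepsilon$ is large enough. \qed

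\section{Conclusion}

The best guarantee available from a single-pass sketch is asymptotically the product of two factors of the same form, $s/(s-k)$ and $t/(t-k)$, one for each side. Gaussian test matrices attain it. The extra factor in the generalized Nystr\"om bound comes from the reconstruction, and singular value shrinkage removes it with no change to the data collected.

Our upper bounds are sharp only asymptotically. The exponent $1/44$ in Theorem \ref{large} has not been optimized, and the proof of Theorem \ref{prop} gives no useful value for $s_0(\delta)$. We have not tested the estimators numerically, and we do not know whether Theorem \ref{lower} is an equality at finite sizes.

The estimators may also have rank larger than $k$, and both proofs use this freedom. Theorem \ref{lower} applies to outputs of rank at most $k$ as well, but we have not determined the sharp constant under that constraint.

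\end{document}
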